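\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\Id}{\mathrm{Id}}

\title[Best constants for mixed-norm embeddings]
{Best Constants for Embeddings of Mixed-Norm Fock Spaces and Modulation Spaces}
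\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the sharp inequalities of Lieb, Carlen and Janson from Fock spaces to
mixed norms. A bounded inclusion
$\cF_\alpha^{p_1,q_1}\subset\cF_\alpha^{p_2,q_2}$ of radial--angular Fock spaces
on $\C^n$ has norm one exactly when $p_2/q_2\le p_1/q_1$. In the other case we
determine its norm up to a factor independent of $n$.

For iterated norms in arbitrary orthonormal real coordinates, we prove that
Gaussians determine the norm of every inclusion. This gives a closed formula for
the norm of $M^{p_1,q_1}(\R^n)\subset M^{p_2,q_2}(\R^n)$, for modulation spaces
with Gaussian window and all exponents in $(0,\infty]$. When both exponents
increase strictly, the extremals are the Gaussians of one particular width. The
proofs rest on a Fisher information inequality for the conditional densities
attached to a mixed norm.
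\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}

Normalize the Fock spaces $\cF^p_\alpha$ so that the function $1$ has norm one.
Carlen \cite{C1} proved that
\begin{equation}\label{eq:carlen}
\|f\|_{\cF^q_\alpha}\le\|f\|_{\cF^p_\alpha},\qquad 0<p<q\le\infty,
\end{equation}
with equality only for multiples of reproducing kernels. For $p=2$ this is the
inequality by which Lieb \cite{L1} settled Wehrl's entropy conjecture. It is
also the sharp $L^q$ uncertainty principle for the short-time Fourier transform
with Gaussian window.

\smallskip\noindent
There are two natural ways to measure $|f(z)|e^{-\alpha|z|^2/2}$ with more than
one exponent. Polar coordinates give the spaces $\cF_\alpha^{p,q}$, whose
structure theory was recently developed by Fang and Tien \cite{FT}. Cartesian
coordinates give the modulation spaces $M^{p,q}$ of time-frequency analysis. In
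both scales one knows which spaces contain which. We ask what replaces
\eqref{eq:carlen}.

\smallskip\noindent
Both answers differ from the classical one. In the polar scale a bounded
inclusion need not be contractive, and the ratio $p/q$ decides. In the Cartesian
scale the reproducing kernels are usually not extremal, and squeezed Gaussians
take their place.

\subsection{Background}

The sharp theory for a single exponent is well developed. Janson \cite{J} found
the hypercontractive range for Fock spaces, and Weissler \cite{W} found it for
Hardy spaces. Lieb \cite{L2} treated arbitrary windows; see \cite{GNS} for recent
work on the extremals. Level-set methods gave the concentration theorem of
Nicola and Tilli \cite{NT} and Kulikov's Bergman-space analogue of
\eqref{eq:carlen} \cite{K}. Extensions to log-subharmonic functions appear in
\cite{GKL,DS}.

\smallskip\noindent
For mixed norms, the known results mostly concern boundedness. The polar scale
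is studied in \cite{BG,FT,FT2,FT3}, and \cite[Theorem~1.2]{FT} lists its
inclusions in the plane, with unspecified constants. Estimates of Lieb's type in
mixed norms appear in \cite{CN,DLP}. The closest sharp result is due to Llinares
and Vukoti\'c \cite{LV}. They characterize contractive inclusions of mixed-norm
spaces on the disc when the angular exponent does not increase, and point to an
increasing angular exponent as the difficult case. Qiu and Xiong \cite{QX} prove
monotonicity of a mixed norm of the Gabor transform in the width of the window,
with the exponents fixed. To our knowledge, the norms of the inclusions between
modulation spaces have not been determined before.

\smallskip\noindent
Our method starts from Carlen's proof of \eqref{eq:carlen}. He varies the
exponent, following Gross \cite{Gross}, and combines the logarithmic Sobolev
inequality with an identity for the Fisher information of
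$|f|^pe^{-\alpha p|z|^2/2}$. It is also known that derivatives of mixed norms in
the exponents are conditional entropies; see \cite{DJKR}. The new step is
contained in Lemmas~\ref{lem:fisher-polar} and~\ref{lem:fisher-cart}. The
conditional densities of a mixed norm do not inherit the convexity properties of
$|f|$ individually. Nevertheless, the sum of their Fisher informations, weighted
by the reciprocal exponents, obeys Carlen's bound.

\subsection{Mixed-norm Fock spaces and standing notation}

Put $d=2n$, identify $\C^n$ with $\R^d$, and let $J$ be multiplication by $i$.
We use the conventions $1/\infty=0$, $0^0=1$ and $0\log0=0$, and we write
$G_\alpha(z)=e^{-\alpha|z|^2/2}$.

\smallskip\noindent
\textbf{Radial--angular norms.}
For $u\ge0$, let $M_pu(z)$ be the $L^p$-mean of $u$ over the sphere
$\{|\zeta|=|z|\}$, with normalized surface measure. For $0<p,q\le\infty$ and
entire $f$, set
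\[
\|u\|_{p,q}=\|M_pu\|_{L^q(\C^n)},\qquad
\|f\|_{\cF^{p,q}_\alpha}=\frac{\||f|G_\alpha\|_{p,q}}{\|G_\alpha\|_{p,q}}.
\]
For $n=1$ this is exactly the norm of \cite{FT}. To a pair $(p,q)$ we attach
\[
a=\frac1p,\qquad b=\frac1q,\qquad c=b-a,
\]
and we attach $a_i,b_i,c_i$ to $(p_i,q_i)$ in the same way.

\smallskip\noindent
\textbf{Cartesian norms.}
Fix any orthonormal basis $e_1,\dots,e_d$ of $\R^d$, with coordinates $x_j$. For
$\bp\in(0,\infty]^d$, define the iterated norm \cite{BP} by
\begin{equation}\label{eq:iterated}
u_0=u,\qquad u_j=\|u_{j-1}\|_{L^{p_j}(dx_j)},\qquad \|u\|_{\bp}=u_d,
\end{equation}
and set $\|f\|_{\cM^{\bp}_\alpha}=\||f|G_\alpha\|_{\bp}/\|G_\alpha\|_{\bp}$.
The basis is \emph{standard} if for each $j$ there is an index $j'$ with
$Je_j=\pm e_{j'}$.

\smallskip\noindent
\textbf{Gaussians.}
Let $\cK$ be the compact convex set of real symmetric matrices $A\ge0$ with
$A+J^TAJ=2\,\Id$. For $A\in\cK$ the form $\langle(\Id-A)x,x\rangle$ is
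pluriharmonic, so there is an entire function $f_A$ with
$|f_A|G_\alpha=e^{-\alpha\langle Ax,x\rangle/2}$. The \emph{pivots} of a matrix
$A\ge0$ are
\[
\delta_j(A)=\inf\{\langle Av,v\rangle:\ v\in e_j+\operatorname{span}(e_1,\dots,e_{j-1})\}.
\]
They are increasing, concave and upper semicontinuous functions of $A$.

\smallskip\noindent
\textbf{An elementary function.}
For $s,t\ge0$, put
\begin{equation}\label{eq:Theta}
\Theta(s,t)=\frac{s^st^t}{(s+t)^{s+t}}=\max\{X^sY^t:\ X,Y\ge0,\ X+Y\le1\}.
\end{equation}
If $s+t>0$, the maximum is attained only at $(X,Y)=(s,t)/(s+t)$.

\subsection{Main results and proof highlights}

\subsubsection{Embeddings in the radial--angular scale}

\begin{theorem}\label{thm:polar}
Let $n\ge1$, $\alpha>0$ and $0<p_1,p_2,q_1,q_2\le\infty$. There is a bounded
inclusion $\iota:\cF_\alpha^{p_1,q_1}\to\cF_\alpha^{p_2,q_2}$ if and only if
$b_2\le b_1$ and $c_2\le c_1$. Assume these two conditions.
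\begin{enumerate}
\item[\textup{(i)}] If $a_1b_2\le a_2b_1$, then
\[
\|f\|_{\cF_\alpha^{p_2,q_2}}\le\|f\|_{\cF_\alpha^{p_1,q_1}},
\qquad f\in\cF_\alpha^{p_1,q_1}.
\]
If $q_1<q_2$, equality holds exactly for constants, unless $p_1=q_1$ and
$p_2=q_2$. In that case it holds exactly for multiples of the kernels
$e^{\alpha\langle z,w\rangle}$.
\item[\textup{(ii)}] If $a_1b_2>a_2b_1$, then $a_1>a_2$, $c_2>0$ and
$\|\iota\|>1$. Moreover $\kappa\gamma^n\le\|\iota\|\le\gamma^n$, where
$\kappa>0$ depends only on the four exponents, and the number
\begin{equation}\label{eq:gamma}
\gamma=\frac{\Theta(a_2,c_2)\,\Theta(a_1-a_2,c_1-c_2)}{\Theta(a_1,c_1)}
\end{equation}
is greater than one.
\end{enumerate}
\end{theorem}

\noindent
For finite exponents, the condition in (i) reads $p_2/q_2\le p_1/q_1$. Every
bounded inclusion with $p_2\le q_2$ is contractive. The case $q_2=\infty$ is a
growth estimate for means, with constant one and a gain in the angular exponent:
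\[
M_s|f|(z)\le e^{\alpha|z|^2/2}\|f\|_{\cF_\alpha^{p,q}}
\qquad\text{whenever}\quad \frac1s\ge\frac1p-\frac1q .
\]

\noindent
\textbf{Proof highlight.}
Up to a constant, $|f|G_\alpha=\rho^a\nu^c$, where $\rho$ is a probability
density and $\nu$ is its spherical average. Changing the exponents changes the
logarithm of the norm by the entropies of $\rho$ and $\nu$. Integrating
$\Delta\log(|f|G_\alpha)$ against $\rho$ bounds a weighted sum of their Fisher
informations. The weights match those of the entropies precisely when $p/q$
stays fixed.

\subsubsection{Mixed-norm hypercontractivity}

In the plane we can also change the Gaussian parameter. The next theorem
contains both \eqref{eq:carlen} and Janson's inequality.

\begin{theorem}\label{thm:hyper}
Let $n=1$, $\alpha,\beta>0$ and $0<p_1,p_2,q_1,q_2<\infty$. Exclude the range in
which both $q_1<q_2$ and $c_1<c_2<0$. Then
$\|f\|_{\cF_\beta^{p_2,q_2}}\le\|f\|_{\cF_\alpha^{p_1,q_1}}$ for all entire $f$
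if and only if
\begin{equation}\label{eq:hyper}
\frac\beta\alpha\ge\max\Bigl\{1,\ \frac{q_1}{q_2},\ \frac{q_1p_2}{p_1q_2}\Bigr\}.
\end{equation}
\end{theorem}

\noindent
In the excluded range \eqref{eq:hyper} is still necessary, but it can fail to be
sufficient. It holds for $(p_1,q_1)=(1,2)$, $(p_2,q_2)=(2,4)$ and $\alpha=\beta$,
where there is no bounded inclusion. We do not determine the threshold in that
range, nor the exact norm in Theorem~\ref{thm:polar}(ii) for fixed $n$.

\subsubsection{Embeddings in the Cartesian scale}

Here we find the norm in every case.

\begin{theorem}\label{thm:cart}
Let $n\ge1$, $\alpha>0$ and $\bp,\bq\in(0,\infty]^d$, and put
$\xi_j=1/p_j-1/q_j$. There is a bounded inclusion
$\cM_\alpha^{\bp}\to\cM_\alpha^{\bq}$ if and only if all $\xi_j\ge0$. Its norm is
then
\[
\Lambda=\max_{A\in\cK}\prod_{j=1}^d\delta_j(A)^{\xi_j/2}.
\]
If all $\xi_j>0$, the maximizing matrix $A$ is unique and positive definite, and
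$f\ne0$ is extremal if and only if $|f|G_\alpha$ is a multiple of a translate of
$e^{-\alpha\langle Ax,x\rangle/2}$. For a standard basis,
\begin{equation}\label{eq:standard}
\Lambda=\prod_{j:\,\xi_j>0}\Bigl(\frac{2\xi_j}{\xi_j+\xi_{j'}}\Bigr)^{\xi_j/2}.
\end{equation}
\end{theorem}

\noindent
\textbf{Proof highlight.}
The $d$ integrations in \eqref{eq:iterated} define $d$ conditional densities on
the line. Their Fisher informations are bounded by the pivots of a single matrix
in $\cK$, obtained by averaging the Hessian of $-\log(|f|G_\alpha)$. The
resulting entropy bound is sharp for Gaussians. The optimal Gaussian stays the
same along a straight segment of reciprocal exponents, so integration along the
segment loses nothing.

\subsubsection{Modulation spaces}

Let $\varphi(t)=2^{n/4}e^{-\pi|t|^2}$ on $\R^n$. For a tempered distribution $g$,
set
\[
V_\varphi g(x,\omega)=\int_{\R^n}g(t)\varphi(t-x)e^{-2\pi it\cdot\omega}\,dt,
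\qquad
\|g\|_{M^{p,q}}=\bigl\|\,\|V_\varphi g\|_{L^p(dx)}\bigr\|_{L^q(d\omega)}.
\]

\begin{theorem}\label{thm:mod}
Let $0<p_1\le p_2\le\infty$ and $0<q_1\le q_2\le\infty$. Put
$\xi=1/p_1-1/p_2$ and $\eta=1/q_1-1/q_2$. Then
\[
\|g\|_{M^{p_2,q_2}}\le
\Biggl(\frac{p_1^{1/p_1}\,q_1^{1/q_1}}{p_2^{1/p_2}\,q_2^{1/q_2}}\cdot
\frac{\xi^\xi\,\eta^\eta}{(\xi+\eta)^{\xi+\eta}}\Biggr)^{n/2}\|g\|_{M^{p_1,q_1}},
\qquad g\in M^{p_1,q_1},
\]
where $\infty^{1/\infty}=1$. The constant is the best possible. If $\xi,\eta>0$,
equality holds exactly for
$g(t)=C\exp\bigl(-\pi\frac\xi\eta|t|^2+v\cdot t\bigr)$ with $C\in\C$ and
$v\in\C^n$.
\end{theorem}

\noindent
Since $\|g\|_{M^{2,2}}=\|g\|_{L^2}$, this includes the sharp mixed-norm forms of
Lieb's inequality and of its reverse, for the Gaussian window.

\subsection{Guide to the paper}

Section~\ref{sec:tools} collects the tools shared by the two scales.
Section~\ref{sec:polar} proves Theorems~\ref{thm:polar} and~\ref{thm:hyper} and
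gives an application to random entire functions. Section~\ref{sec:cart}, which
does not depend on Section~\ref{sec:polar}, proves Theorems~\ref{thm:cart}
and~\ref{thm:mod} and treats unequal Gaussian parameters. By dilation we assume
from now on that $\alpha=1$ unless it is displayed, and we write $G=G_1$.

\section{Entropy and analytic tools}\label{sec:tools}

\subsection{Entropy and Fisher information}

For a probability density $\rho$ on $\R^k$ with $\sqrt\rho\in H^1(\R^k)$, put
\[
h(\rho)=-\int\rho\log\rho,\qquad I(\rho)=4\int|\nabla\sqrt\rho|^2 .
\]
By Sobolev's inequality $\rho\log_+\rho$ is integrable, so
$h(\rho)\in(-\infty,\infty]$. We use the logarithmic Sobolev inequality in Stam's
form:
\begin{equation}\label{eq:stam}
h(\rho)\ge\frac k2\log\frac{2\pi ek}{I(\rho)}.
\end{equation}
Equality holds if and only if $\rho$ is a normal density with covariance
$(k/I(\rho))\,\Id$. See \cite{Stam,Gross} for the inequality and \cite{C2} for the
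equality cases, or \cite[Theorem~8.14]{LL} for both.

\subsection{Regularization}

In this section $N_{\ba}$ stands for either $\|\cdot\|_{p,q}$ or
$\|\cdot\|_{\bp}$, and $\ba$ is the vector of reciprocal exponents. Applying
H\"older's inequality and Fatou's lemma at each integration gives
$N_{\ba+\bb}(uv)\le N_{\ba}(u)N_{\bb}(v)$ and
\begin{equation}\label{eq:fatou}
N_{\ba}(u)\le\liminf_kN_{\ba^{(k)}}(u^{(k)})
\qquad\text{if $\ba^{(k)}\to\ba$ and $u^{(k)}\to u$ pointwise.}
\end{equation}

Let $\cS$ be the class of continuous $u\ge0$, not identically zero, for which
$\log(u/G)$ is plurisubharmonic. It contains $|f|G$ for every entire $f\ne0$. Its
members are positive almost everywhere, and it is invariant under translations
and unitary maps.

Call a smooth positive function $v$ \emph{tame} if
$|\partial^\sigma v|\le C_\sigma v$ for every multi-index $\sigma$. Products and
real powers of tame functions are tame. The logarithm of a tame function is
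Lipschitz. Hence, if its integral over some of the variables is finite at one
point, that integral is finite everywhere, may be differentiated under the
integral sign, and is tame.

\begin{lemma}[Tame approximation]\label{lem:tame}
Let $u\in\cS$ and $N_{\ba}(u)<\infty$. There are tame functions $u^{(k)}\in\cS$
and a tame function $v$ such that $u^{(k)}\to u$ pointwise, $u^{(k)}\le v$, and
$N_{\ba}(v)<\infty$.
\end{lemma}

\begin{proof}
Choose $0<s<\infty$ not exceeding any exponent of the norm. Let $\phi$ be the
probability density proportional to $\exp(-\sqrt{1+|y|^2})$, and put
\[
\phi_\varepsilon=\varepsilon^{-d}\phi(\cdot/\varepsilon),\qquad
v_\varepsilon=(u^s*\phi_\varepsilon)^{1/s}.
\]
Minkowski's inequality gives $N_{\ba}(v_\varepsilon)\le N_{\ba}(u)$. In the
radial--angular case one first uses
$M_{p/s}(u^s*\phi_\varepsilon)\le(M_{p/s}u^s)*\phi_\varepsilon$, which holds
because $\phi$ is radial. Since $\phi_\varepsilon$ is tame, $v_\varepsilon$ is
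finite everywhere and tame. It belongs to $\cS$, because integrals of
log-plurisubharmonic functions are log-plurisubharmonic.

The function $y\mapsto(u(x+y)/G(y))^s$ is subharmonic. Its mean value inequality
on the unit ball gives $u\le Cv_1$. Since $\log v_1^s$ is $1$-Lipschitz,
\[
u(x-\varepsilon y)^s\le C^se^{|y|/2}v_1(x)^s,\qquad 0<\varepsilon\le\tfrac12 .
\]
Integration against $\phi(y)\,dy$ gives $v_\varepsilon\le C'v_1$, and dominated
convergence gives $v_\varepsilon\to u$ as $\varepsilon\to0$.
\end{proof}

The next lemma lets us assume that all exponents and all norms are finite. Here
$\ba+t$ means that $t$ is added to every entry of $\ba$.

\begin{lemma}[Reduction]\label{lem:reduce}
Suppose that $N_{\bb+t}(v)\le C_tN_{\ba+t}(v)$ for all $t>0$ and all $v\in\cS$
with Gaussian decay, and that $C_t\to C_0$ as $t\to0$. Then
$N_{\bb}(u)\le C_0N_{\ba}(u)$ for all $u\in\cS$.
\end{lemma}

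\begin{proof}
Let $N_{\ba}(u)<\infty$. Lemma~\ref{lem:tame} gives $u(z)\le Ce^{C|z|}$. So for
$0<\lambda<1$ the function $v=u(\lambda\,\cdot)\,G^{1-\lambda^2}$, which lies in
$\cS$, has Gaussian decay. By \eqref{eq:fatou} and H\"older's inequality,
\[
N_{\bb}(v)\le\liminf_{t\to0}C_t\,N_{\ba}(u(\lambda\,\cdot))\,
\|G^{1-\lambda^2}\|_{L^{1/t}}=C_0N_{\ba}(u(\lambda\,\cdot)).
\]
The last norm equals $N_{\ba}(u)$ times a fixed power of $\lambda$. Let
$\lambda\to1$ and use \eqref{eq:fatou} again.
\end{proof}

\subsection{Integration along a segment of exponents}

\begin{lemma}\label{lem:segment}
Let $\ba(t)$, $0\le t\le1$, be an affine path on which
$L(t)=\log N_{\ba(t)}(u)$ is finite. Let $\psi$ be continuous and integrable on
$[0,1)$. Suppose that a function $H$ satisfies
\begin{equation}\label{eq:step}
L(s)-L(t)\ge(t-s)H(t),\qquad 0\le s<t<1,
\end{equation}
and $H\ge\psi$ on $(0,1)$. Then $L(0)-L(1)\ge\int_0^1\psi$. If equality holds,
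then $H=\psi$ on $(0,1)$.
\end{lemma}

\begin{proof}
Summing \eqref{eq:step} over fine partitions shows that $L(t)+\int_0^t\psi$ is
nonincreasing on $[0,1)$. By \eqref{eq:fatou} it is nonincreasing on $[0,1]$. In
the case of equality it is constant, and \eqref{eq:step} gives
$H(t)\le(t-s)^{-1}\int_s^t\psi$. Now let $s\uparrow t$.
\end{proof}

The integrals of $\psi$ below are computed with the function
\[
\ell(s)=s\log(2\pi s),\qquad \ell'(s)=\log(2\pi es).
\]
Note that $\log\|G\|_{p,q}=n\,\ell(1/q)$ and
$\log\|G\|_{\bp}=\frac12\sum_j\ell(1/p_j)$.

\section{Embeddings in the radial--angular scale}\label{sec:polar}

\subsection{The Fisher information inequality}

Let $p,q<\infty$, $u\in\cS$ and $N=\|u\|_{p,q}<\infty$. Define
\[
\nu=(M_pu/N)^q,\qquad \rho=\nu\,(u/M_pu)^p .
\]
These are probability densities on $\R^d$, and almost everywhere
\begin{equation}\label{eq:factor-polar}
M_1\rho=\nu,\qquad u=N\rho^a\nu^c .
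\end{equation}

\begin{lemma}\label{lem:fisher-polar}
The functions $\sqrt\rho$ and $\sqrt\nu$ belong to $H^1(\R^d)$, and
\[
aI(\rho)+cI(\nu)\le2n\quad\text{if }c\ge0,\qquad\qquad
bI(\rho)\le2n\quad\text{if }c\le0 .
\]
\end{lemma}

\begin{proof}
First let $u$ be tame. Then $(M_pu)^p$, the average of $u^p$ over the unitary
group, is tame. So $\rho$ and $\nu$ are tame and integrable, and we may integrate
by parts. Since $\Delta\log\nu$ is radial,
\[
-\int\rho\,\Delta\log\rho=I(\rho),\qquad
-\int\rho\,\Delta\log\nu=-\int\nu\,\Delta\log\nu=I(\nu).
\]
We have $-\Delta\log u\le2n$, so \eqref{eq:factor-polar} gives
$aI(\rho)+cI(\nu)\le2n$ for either sign of $c$. Also
\[
I(\nu)=\int\nabla\rho\cdot\nabla\log\nu\le\sqrt{I(\rho)I(\nu)},
\]
so $I(\nu)\le I(\rho)$. For $c\le0$ this gives $(a+c)I(\rho)\le2n$.

In general, take $u^{(k)}$ from Lemma~\ref{lem:tame}. By dominated convergence
their densities converge almost everywhere to $\rho$ and $\nu$. By Scheff\'e's
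lemma the square roots converge in $L^2$. The assertions follow from the lower
semicontinuity of the Dirichlet integral.
\end{proof}

\subsection{The basic norm inequality}

\begin{proposition}\label{prop:polar}
Suppose that $\xi=a_1-a_2\ge0$ and $\eta=c_1-c_2\ge0$, and that
\[
\textup{(A)}\quad c_1=c_2\le0\qquad\text{or}\qquad\textup{(B)}\quad c_2\ge0 .
\]
Put $\gamma=1$ in case \textup{(A)}, and define $\gamma$ by \eqref{eq:gamma} in
case \textup{(B)}. Then
\begin{equation}\label{eq:basic}
\frac{\|u\|_{p_2,q_2}}{\|G\|_{p_2,q_2}}\le\gamma^n\,
\frac{\|u\|_{p_1,q_1}}{\|G\|_{p_1,q_1}},\qquad u\in\cS .
\end{equation}
In case \textup{(B)} we have $\gamma\ge1$, with equality exactly when
$a_1b_2=a_2b_1$.

If $\gamma=1$, $\xi>0$, and the two sides of \eqref{eq:basic} are finite and
equal, then $u=CG(\cdot-m)$ for some $C>0$ and $m\in\R^d$. Moreover $m=0$ unless
$c_1=0$.
\end{proposition}

\begin{proof}
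By \eqref{eq:Theta}, $\Theta(a_1,c_1)\le\Theta(a_2,c_2)\Theta(\xi,\eta)$ in
case (B). Equality holds exactly when $(a_2,c_2)$ and $(\xi,\eta)$ are linearly
dependent, that is, when $a_1b_2=a_2b_1$.

Adding the same number to all $a_i,b_i$ does not change $c_i,\xi,\eta$. By
Lemma~\ref{lem:reduce}, it suffices to prove \eqref{eq:basic} for finite
exponents and for $u$ with Gaussian decay.

\smallskip\noindent\emph{Step 1: The change of the norm.}
Put $a(t)=a_1-t\xi$, $c(t)=c_1-t\eta$ and $b(t)=a(t)+c(t)$. Let $L(t)$ be the
logarithm of the corresponding norm of $u$. Fix $0<t<1$, let $\rho,\nu$ be the
densities at time $t$, and set
\[
H(t)=\xi h(\rho)+\eta h(\nu).
\]
Here and below, terms with coefficient zero are omitted. For $s<t$,
\eqref{eq:factor-polar} reads
\[
u=e^{L(t)}\,W\,(\rho/\nu)^{a(s)}\nu^{b(s)},\qquad W=(\rho^\xi\nu^\eta)^{-(t-s)}.
\]
So $e^{L(s)-L(t)}$ is an iterated mean of $W$, first with the probability
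density $\rho/\nu$ on each sphere and then with $\nu$. By Jensen's inequality it
is at least $\exp\int\rho\log W$. This is \eqref{eq:step}.

\smallskip\noindent\emph{Step 2: The entropy bound.}
Write $a,b,c$ for the values at time $t$. In case (A), \eqref{eq:stam} and
Lemma~\ref{lem:fisher-polar} give
\[
H(t)\ge\psi(t):=n\xi\,\ell'(b).
\]
The integral of $\psi$ is $n\ell(b_1)-n\ell(b_2)$.

In case (B), put $X=aI(\rho)/2n$ and $Y=cI(\nu)/2n$, so that $X+Y\le1$. If
$\eta>0$, then $c>0$. By \eqref{eq:stam} and \eqref{eq:Theta},
\[
H(t)\ge n\xi\log\frac{2\pi ea}X+n\eta\log\frac{2\pi ec}Y
\ge\psi(t):=n\bigl[\xi\ell'(a)+\eta\ell'(c)-\log\Theta(\xi,\eta)\bigr].
\]
Since $\ell(a)+\ell(c)=\ell(b)+\log\Theta(a,c)$, the integral of $\psi$ is
$n\ell(b_1)-n\ell(b_2)-n\log\gamma$. In both cases Lemma~\ref{lem:segment} gives
\eqref{eq:basic}.

\smallskip\noindent\emph{Step 3: Equality.}
Now let $u$ satisfy the last hypothesis of the proposition. The exponents are
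finite for $t<1$ because $\xi>0$, and $L$ is finite by \eqref{eq:basic} applied
to subsegments. Hence Steps 1 and 2 apply to $u$ itself, and $H(t)=\psi(t)$ for
$0<t<1$. Fix such a $t$. Then $\rho$ gives equality in \eqref{eq:stam}, and
$I(\rho)=2n/b$. In case (B) the latter follows from $X=\xi/(\xi+\eta)=a/b$. Thus
$\rho$ is normal, with some mean $m$ and covariance $b\,\Id$.

If $c_1>0$, then $\eta>0$, and in the same way $\nu$ is normal with covariance
$b\,\Id$. It is centered and has the same second moment as $\rho$, so $m=0$.

If $c_1<0$, then $c<0$. Expanding the spherical mean of $\rho$ at the origin
gives $\Delta\log\nu(0)=-2n/b+|m|^2/b^2$. Therefore
\[
-2n\le\Delta\log u(0)=-2n+c\,|m|^2/b^2,
\]
and again $m=0$. If $c_1=0$, then $c=0$. In all three cases
\eqref{eq:factor-polar} gives $u=CG(\cdot-m)$.
\end{proof}

\subsection{Testing functions}

We use three families. First, Ryll and Wojtaszczyk \cite{RW} constructed
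homogeneous polynomials $P_k$ of each degree $k$ whose supremum on the unit
sphere is $1$ and whose $L^2$-mean is at least $\sqrt\pi\,2^{-n}$. For $n=1$ take
$P_k=z^k$. Each $L^p$-mean of $P_k$ on the unit sphere is then bounded above and
below uniformly in $k$. Stirling's formula gives
\begin{equation}\label{eq:RW}
\|P_k\|_{\cF_\alpha^{p,q}}\asymp\Bigl(\frac k{\alpha e}\Bigr)^{k/2}k^{(n-1/2)b},
\qquad k\to\infty .
\end{equation}

Second, let $u=G(\cdot-w)$, which corresponds to a normalized kernel. Let $S$ be
the area of the sphere of radius $R=|w|$. For a unit vector $\zeta$ we have
$|r\zeta-w|^2=(r-R)^2+rR\,|\zeta-w/R|^2$. Laplace's method on the sphere gives,
as $R\to\infty$ and uniformly for $r=|z|\ge R/2$,
\[
M_pu(z)\sim e^{-(r-R)^2/2}\,S^{-a}\,(2\pi aR/r)^{(n-1/2)a}.
\]
For $r\le R/2$ we have $u\le e^{-R^2/8}$. Taking the $L^q$ norm, we get
\begin{equation}\label{eq:kernel}
\frac{\|G(\cdot-w)\|_{p,q}}{\|G\|_{p,q}}\sim
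\Bigl(\frac S{(2\pi)^{n-1/2}}\Bigr)^{c}\Bigl(\frac{a^a}{b^b}\Bigr)^{n-1/2},
\qquad |w|\to\infty .
\end{equation}

Third, for finite $p,q$ and fixed $k\ge1$,
\begin{equation}\label{eq:local}
\|1+\varepsilon z_1^k\|_{\cF_\alpha^{p,q}}
=1+\frac p4\,k!\Bigl(\frac2{\alpha q}\Bigr)^k\varepsilon^2+o(\varepsilon^2),
\qquad\varepsilon\downarrow0 .
\end{equation}
Indeed, the mean of $|1+e^{i\theta}\zeta|^p$ over $\theta$ is
$1+p^2|\zeta|^2/4+O(|\zeta|^4)$ for $|\zeta|\le\frac12$. The region
$\varepsilon|z|^k>\frac12$ contributes less than any power of $\varepsilon$.

\subsection{Proof of Theorem~\ref{thm:polar}}

The conditions $b_2\le b_1$ and $c_2\le c_1$ are necessary by \eqref{eq:RW} and
\eqref{eq:kernel}. Their sufficiency follows from (i) and (ii).

\begin{proof}[Proof of \textup{(i)}]
If $b_1=b_2$, then $a_2\ge a_1$ and H\"older's inequality suffices. Let
$b_2<b_1$, and define $p_*=1/a_*$ by
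\[
a_*=b_2-c_1\quad\text{if }c_1\le0,\qquad\qquad
a_*=a_1b_2/b_1\quad\text{if }c_1\ge0 .
\]
The hypotheses give $a_*\le a_2$. H\"older's inequality and
Proposition~\ref{prop:polar}, with $\gamma=1$, yield
\begin{equation}\label{eq:chain}
\|f\|_{\cF_1^{p_2,q_2}}\le\|f\|_{\cF_1^{p_*,q_2}}\le\|f\|_{\cF_1^{p_1,q_1}}.
\end{equation}

Suppose that $f\ne0$ gives equality. If $a_1>0$, then $a_1>a_*$, and
Proposition~\ref{prop:polar} shows that $f=Ce^{\langle z,m\rangle}$, with $m=0$
unless $c_1=0$. If $c_1=0$, $c_2\ne0$ and $m\ne0$, then $p_2<p_*=q_2$, and $|f|$
is nonconstant on every sphere of positive radius. The first inequality in
\eqref{eq:chain} is then strict. (For $q_2=\infty$, note that $M_{p_2}(|f|G)$
attains its maximum and is everywhere smaller than $\max|f|G$.)

If $a_1=0$, then $a_*=0$. The radial function $U=M_\infty(|f|G)$ belongs to $\cS$
and gives equality in \eqref{eq:basic} for the pairs $(q_1,q_1)$ and $(q_2,q_2)$.
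So $U=CG$, and $f$ is constant by Liouville's theorem. Conversely, all the
functions listed in (i) give equality.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
The inequality $a_1b_2>a_2b_1$ forces $b_2>0$ and $a_1>a_2$. It also gives
$a_1c_2>a_2c_1\ge a_2c_2$, so $c_2>0$. Case (B) of Proposition~\ref{prop:polar}
gives $\|\iota\|\le\gamma^n$ and $\gamma>1$.

If $p_2<\infty$, then \eqref{eq:local} with $k=1$ shows that $\|\iota\|>1$. If
$p_2=\infty$, the same test works, because the target norm of $1+\varepsilon z_1$
exceeds $1$ by a quantity of order $\varepsilon$.

It remains to prove the lower bound. Put $\xi=a_1-a_2$ and $\eta=c_1-c_2$. If
$\eta=0$, then \eqref{eq:kernel} gives $\|\iota\|\ge\gamma^{n-1/2}$. Let
$\eta>0$ and $\tau=\xi/(\xi+\eta)$. The number
\[
\lambda=\frac{c_i}{1-\tau}-\frac{a_i}\tau
\]
does not depend on $i\in\{1,2\}$, and it is positive because $a_1c_2>a_2c_1$.
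Let $m\in\R^d$ have all its real coordinates equal to $\sqrt\lambda$. Put
$u=G(\cdot-m)^\tau G^{1-\tau}$, which is $|f|G$ for a multiple $f$ of a kernel.
By H\"older's inequality,
\[
\|u\|_{p_i,q_i}\le B_i:=\|G^\tau\|_{L^{1/a_i}}\|G^{1-\tau}\|_{L^{1/c_i}}
=\|G\|_{p_i,q_i}\Bigl(\frac{\Theta(a_i,c_i)}{\tau^{a_i}(1-\tau)^{c_i}}\Bigr)^n .
\]
Hence $\|\iota\|\ge\gamma^n\|u\|_{p_2,q_2}/B_2$. We must bound
$T_n=(\|u\|_{p_2,q_2}/B_2)^{q_2}$ from below, uniformly in $n$.

Let $Z$ be normal with mean $0$ and covariance $\frac{c_2}{1-\tau}\Id$, and let
$Z'$ be normal with mean $m$ and covariance $\frac{a_2}\tau\Id$. The choice of
$\lambda$ gives $\E|Z|^2=\E|Z'|^2$. If $a_2>0$, integration in polar coordinates
gives
\[
T_n=\int_\R\chi_n^{c_2/b_2}\,\widetilde\chi_n^{\,a_2/b_2},
\]
where $\chi_n$ and $\widetilde\chi_n$ are the densities of
$(|Z|^2-\E|Z|^2)/\sqrt n$ and $(|Z'|^2-\E|Z'|^2)/\sqrt n$. Each of $|Z|^2$ and
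$|Z'|^2$ is a sum of $n$ independent copies of a fixed variable with bounded
density and finite variance. By the local limit theorem
\cite[Section~XV.5]{Fe}, $\chi_n$ and $\widetilde\chi_n$ converge pointwise to
normal densities. Fatou's lemma gives $\liminf T_n>0$.

If $a_2=0$, then $|m|^2=\E|Z|^2$, and Jensen's inequality gives
\[
T_n=\E\,e^{-q_2\tau(|Z|-|m|)^2/2}
\ge\exp\Bigl(-\frac{q_2\tau\operatorname{Var}(|Z|^2)}{2|m|^2}\Bigr).
\]
The right side does not depend on $n$.
\end{proof}

\begin{remark}
The sufficiency argument in \cite[Section~3]{FT} bounds $M_{p_2}|f|$ by a multiple
of $M_{p_1}|f|$ on the same circle, for $p_1<p_2$. Such a bound cannot be uniform
in $f$, as $f=e^{\lambda z}$ with $\lambda\to\infty$ shows. The proof above does
not use it, and confirms the embedding criterion stated there for equal Gaussian
parameters.
\end{remark}

\subsection{Hypercontractivity and randomization}

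\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Suppose that the inclusion is contractive. Then $\beta\ge\alpha$ by
\eqref{eq:RW}. By \eqref{eq:local},
$p_2(\beta q_2)^{-k}\le p_1(\alpha q_1)^{-k}$ for every $k\ge1$. Taking $k=1$ and
letting $k\to\infty$ gives the rest of \eqref{eq:hyper}.

Conversely, assume \eqref{eq:hyper}. Circle means increase with the radius, so
$\|f\|_{\cF_\alpha^{p,q}}$ is nonincreasing in $\alpha$. Weissler's theorem
\cite{W} states that $M_s|f|(\sqrt{p/s}\,z)\le M_p|f|(z)$ for $0<p\le s<\infty$.
Together with H\"older's inequality for $s\le p$, it gives
\begin{equation}\label{eq:weissler}
\|f\|_{\cF^{s,q}_{\alpha\max\{1,s/p\}}}\le\|f\|_{\cF^{p,q}_\alpha}.
\end{equation}

If $q_2\le q_1$, use \eqref{eq:weissler} to pass from $p_1$ to $p_2$. Then lower
$q_1$ to $q_2$ while multiplying the Gaussian parameter by $q_1/q_2$. This leaves
the radial probability measure unchanged, so it does not increase the norm.

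If $q_1<q_2$ and $c_2\ge0$, put $s=p_2q_1/q_2$. The inclusions
$\cF_\alpha^{p_1,q_1}\subset\cF_\beta^{s,q_1}\subset\cF_\beta^{p_2,q_2}$ are
contractive, by \eqref{eq:weissler} and Theorem~\ref{thm:polar}(i) respectively.

If $q_1<q_2$ and $c_2<0$, then $c_2\le c_1$ by hypothesis. Case (ii) of
Theorem~\ref{thm:polar} requires $c_2>0$, so the inclusion is already
contractive for $\beta=\alpha$.
\end{proof}

We also obtain a best constant in the Littlewood-type theorem of
\cite[Section~3]{FT}. For $f=\sum f_kz^k$ on $\C$, put
$\mathcal Rf=\sum X_kf_kz^k$, where the $X_k$ are independent standard complex
Gaussian variables.

\begin{corollary}
Let $2\le s<\infty$, $q\le s$ and $\frac1p+\frac1s-\frac1q\le\frac12$. Then
\[
\E\|\mathcal Rf\|_{\cF_\alpha^s}^s\le\Gamma(1+s/2)\,\|f\|_{\cF_\alpha^{p,q}}^s,
\]
with equality for constants.
\end{corollary}

\begin{proof}
The variable $\mathcal Rf(z)$ is complex Gaussian with variance $(M_2|f|(z))^2$.
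So the left side equals $\Gamma(1+s/2)\|f\|_{\cF_\alpha^{2,s}}^s$. The inclusion
$\cF_\alpha^{p,q}\subset\cF_\alpha^{2,s}$ is bounded and has $c_2\le0$, so it is
contractive by Theorem~\ref{thm:polar}.
\end{proof}

\section{Embeddings in the Cartesian scale}\label{sec:cart}

\subsection{The Fisher information inequality}

Let all $p_j$ be finite, and in this section write $a_j=1/p_j$. Let $u\in\cS$ and
$N=\|u\|_{\bp}<\infty$. With $u_j$ as in \eqref{eq:iterated}, put
\[
\rho_j=(u_{j-1}/u_j)^{p_j},\qquad \mu_j=\rho_j\rho_{j+1}\cdots\rho_d,\qquad
\mu_{d+1}=1 .
\]
Then $\mu_1$ is a probability density on $\R^d$, and $\E$ denotes integration
against it. Its marginal in $(x_j,\dots,x_d)$ is $\mu_j$. The function
$\rho_j(\cdot,y)$ is the conditional density of $x_j$ given
$y=(x_{j+1},\dots,x_d)$. All these densities are positive almost everywhere, and
\begin{equation}\label{eq:factor-cart}
u=N\prod_{j=1}^d\rho_j^{a_j}.
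\end{equation}
Set $I_j=4\int|\partial_j\sqrt{\mu_j}|^2$, where the derivative is taken in the
weak sense.

\begin{lemma}\label{lem:fisher-cart}
There is a matrix $A\in\cK$ such that $a_jI_j\le\delta_j(A)$ for all $j$.
\end{lemma}

\begin{proof}
First let $u$ be tame, so that every $u_j$ and $\rho_j$ is tame. Since
$\int\rho_j\,dx_j=1$ identically, we have $\int\nabla^2\rho_j\,dx_j=0$. Hence
$\E[\nabla^2\rho_j/\rho_j]=0$, and \eqref{eq:factor-cart} gives the matrix
identity
\begin{equation}\label{eq:identity}
B:=\E[-\nabla^2\log u]
=\sum_{j=1}^da_j\,\E\bigl[\nabla\log\rho_j\otimes\nabla\log\rho_j\bigr].
\end{equation}
Every summand is positive semidefinite. The function $\rho_j$ does not depend on
$x_1,\dots,x_{j-1}$. So for $v\in e_j+\operatorname{span}(e_1,\dots,e_{j-1})$,
the $j$th summand alone gives
\[
\langle Bv,v\rangle\ge a_j\,\E(\partial_j\log\rho_j)^2=a_jI_j .
\]
Thus $\delta_j(B)\ge a_jI_j$. Plurisubharmonicity of $\log(u/G)$ gives
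$B+J^TBJ\le2\,\Id$. The matrix
\[
A=B+\tfrac12\bigl(2\,\Id-B-J^TBJ\bigr)
\]
therefore satisfies $A\ge B$ and belongs to $\cK$.

In general, take $u^{(k)}$ from Lemma~\ref{lem:tame}. Pass to a subsequence along
which the corresponding matrices $A^{(k)}$ converge to some $A\in\cK$. By
dominated convergence and Scheff\'e's lemma,
$(\mu_j^{(k)})^{1/2}\to\mu_j^{1/2}$ in $L^2$. Therefore
\[
a_jI_j\le\liminf_ka_jI_j^{(k)}\le\limsup_k\delta_j(A^{(k)})\le\delta_j(A).
\qedhere
\]
\end{proof}

In particular, $\sqrt{\rho_j(\cdot,y)}\in H^1(\R)$ for almost every $y$, and
$I_j$ is the mean of $I(\rho_j(\cdot,y))$ with respect to $\mu_{j+1}$. We have
$\sup\rho_j(\cdot,y)\le I(\rho_j(\cdot,y))^{1/2}$, so the conditional entropy
$h_j=-\E\log\rho_j$ is defined in $(-\infty,\infty]$. Inequality \eqref{eq:stam}
on each line, followed by Jensen's inequality, gives
\begin{equation}\label{eq:cond-stam}
h_j\ge\frac12\log\frac{2\pi e}{I_j}.
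\end{equation}
If equality holds, then for almost every $y$ the density $\rho_j(\cdot,y)$ is
normal with variance $1/I_j$.

\subsection{A rigidity lemma}

Equality in \eqref{eq:cond-stam} does not restrict the conditional means. The
next lemma shows that holomorphy does.

\begin{lemma}\label{lem:rigid}
Let $f\ne0$ be entire and $V=-\log(|f|G)$. Suppose that almost everywhere
\[
V=C+\frac12\sum_{j=1}^d\lambda_jy_j^2,\qquad y_j=x_j-m_j(x_{j+1},\dots,x_d),
\]
where the $\lambda_j$ are positive constants and the $m_j$ are measurable. Then
$V$ is a quadratic polynomial.
\end{lemma}

\begin{proof}
The set $\Omega=\{f\ne0\}$ is connected, and its complement has Hausdorff
dimension at most $d-2$. So for each $k$, almost every line parallel to $e_k$
lies in $\Omega$. Define smooth functions on $\Omega$ by
\[
V_1=V,\qquad Y_j=\partial_jV_j/\lambda_j,\qquad
V_{j+1}=V_j-\tfrac12\lambda_jY_j^2 .
\]
Restriction to lines parallel to $e_j$ shows, by induction on $j$, that
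$V_j=C+\frac12\sum_{k\ge j}\lambda_ky_k^2$ and $Y_j=y_j$ almost everywhere. By
continuity, $\partial_jY_j=1$ and $\partial_kY_j=0$ for $k<j$ throughout
$\Omega$. Since $\log|f|$ is harmonic on $\Omega$,
\begin{equation}\label{eq:laplace}
d=\Delta V=\sum_j\lambda_j\bigl(|\nabla Y_j|^2+Y_j\Delta Y_j\bigr).
\end{equation}

We show by induction on $k$ that $Y_k$ is harmonic. Consider a line in $\Omega$
parallel to $e_k$. On this line the terms $Y_j\Delta Y_j$ vanish for $j<k$ and
are constant for $j>k$. By \eqref{eq:laplace}, $Y_k\Delta Y_k$ is bounded above
on the line. But $\Delta Y_k$ is constant there, while $Y_k$ takes every real
value. Hence $\Delta Y_k=0$ on the line, and by continuity on $\Omega$.

Now \eqref{eq:laplace} says that $\sum_j\lambda_j|\nabla Y_j|^2$ is constant.
Taking its Laplacian gives $\sum_j\lambda_j|\nabla^2Y_j|^2=0$. So every $Y_j$ is
affine, and $V$ is quadratic on $\Omega$. Continuity of $f$ then gives
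$\Omega=\R^d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cart}}

\begin{proof}
\emph{Step 1: Gaussians.}
Let $A\in\cK$ be positive definite. Completing squares, starting with $x_1$,
gives $\langle Ax,x\rangle=\sum_j\delta_j(A)(x_j-m_j)^2$, where $m_j$ is a linear
function of $x_{j+1},\dots,x_d$. Hence
\begin{equation}\label{eq:gauss-ratio}
\|f_A\|_{\cM_1^{\bp}}=\prod_j\delta_j(A)^{-1/(2p_j)},\qquad
\frac{\|f_A\|_{\cM_1^{\bq}}}{\|f_A\|_{\cM_1^{\bp}}}=\prod_j\delta_j(A)^{\xi_j/2}.
\end{equation}
Take $A$ with eigenvalue $\varepsilon$ on $e_j$, eigenvalue $2-\varepsilon$ on
$Je_j$, and eigenvalue $1$ on their orthogonal complement. Then
$\delta_j(A)=\varepsilon$ and the other pivots lie in $[1,2]$. Letting
$\varepsilon\to0$ shows that $\xi_j\ge0$ is necessary.

Assume now that all $\xi_j\ge0$. For every $A\in\cK$ and $0<\varepsilon<1$, the
matrix $(1-\varepsilon)A+\varepsilon\,\Id\in\cK$ is positive definite, and its
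pivots are at least $(1-\varepsilon)\delta_j(A)$. So the norm of the inclusion is
at least $\Lambda$.

\smallskip\noindent\emph{Step 2: The upper bound.}
We prove that
\begin{equation}\label{eq:cart-S}
\frac{\|u\|_{\bq}}{\|G\|_{\bq}}\le\Lambda\,\frac{\|u\|_{\bp}}{\|G\|_{\bp}},
\qquad u\in\cS .
\end{equation}
By Lemma~\ref{lem:reduce} we may assume that the exponents are finite and that
$u$ has Gaussian decay. Put $a_j(t)=1/p_j-t\xi_j$ and
$L(t)=\log N_{\ba(t)}(u)$. Fix $0<t<1$, form $\rho_j$, $I_j$ and $h_j$ with the
exponents at time $t$, and set $H(t)=\sum_j\xi_jh_j$. Terms with $\xi_j=0$ are
omitted. For $s<t$, \eqref{eq:factor-cart} reads
\[
u=e^{L(t)}\,W\prod_j\rho_j^{a_j(s)},\qquad W=\prod_j\rho_j^{-(t-s)\xi_j}.
\]
So $e^{L(s)-L(t)}$ is an iterated mean of $W$ with respect to the probability
measures $\rho_j\,dx_j$. By Jensen's inequality it is at least $\exp\E\log W$,
which is \eqref{eq:step}. By \eqref{eq:cond-stam} and
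Lemma~\ref{lem:fisher-cart}, there is $A\in\cK$ with
\[
H(t)\ge\frac12\sum_j\xi_j\log\frac{2\pi e\,a_j(t)}{\delta_j(A)}
\ge\psi(t):=\frac12\sum_j\xi_j\,\ell'(a_j(t))-\log\Lambda .
\]
The integral of $\psi$ is $\log\|G\|_{\bp}-\log\|G\|_{\bq}-\log\Lambda$.
Lemma~\ref{lem:segment} gives \eqref{eq:cart-S}.

\smallskip\noindent\emph{Step 3: The maximizing matrix.}
Let all $\xi_j>0$. A maximizer has positive pivots, because $\Lambda\ge1$. It is
therefore positive definite: a null vector whose last nonzero coordinate is the
$j$th would make $\delta_j$ vanish.

Let $A$ and $B$ be maximizers and put $D=(A+B)/2$. Let $w_j$ attain the infimum
that defines $\delta_j(D)$. Then
\[
\delta_j(D)=\tfrac12\langle Aw_j,w_j\rangle+\tfrac12\langle Bw_j,w_j\rangle
\ge\tfrac12\bigl(\delta_j(A)+\delta_j(B)\bigr)\ge\sqrt{\delta_j(A)\delta_j(B)}.
\]
By maximality, equality holds throughout. So $\delta_j(A)=\delta_j(B)$, and $w_j$
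attains the infimum for both $A$ and $B$. This makes $w_j$ orthogonal to
$e_1,\dots,e_{j-1}$ for both forms. The two forms are thus diagonal in the basis
$(w_j)$, with the same entries, and $A=B$.

\smallskip\noindent\emph{Step 4: The extremal functions.}
Let all $\xi_j>0$ and let $f\ne0$ be extremal. The exponents are finite for
$t<1$, and the intermediate norms of $u=|f|G$ are finite by \eqref{eq:cart-S}. So
Step~2 applies to $u$ itself, and Lemma~\ref{lem:segment} gives
$H(\frac12)=\psi(\frac12)$. Equality then holds in \eqref{eq:cond-stam} for every
$j$. By \eqref{eq:factor-cart}, the hypothesis of Lemma~\ref{lem:rigid} holds with
$\lambda_j=a_j(\frac12)I_j$. Thus $-\log u$ is quadratic. Its Hessian $A$ is
positive definite because $\|u\|_{\bp}<\infty$, and it lies in $\cK$ because
$\log|f|$ is pluriharmonic. By \eqref{eq:gauss-ratio} and translation invariance,
$A$ is the maximizer. The converse follows from the same two facts.

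\smallskip\noindent\emph{Step 5: Standard bases.}
For a standard basis, every $A\in\cK$ satisfies $\delta_j(A)\le A_{jj}$ and
$A_{jj}+A_{j'j'}=2$, and its diagonal part belongs to $\cK$. So it suffices to
maximize over diagonal matrices. By \eqref{eq:Theta} the best choice is
$A_{jj}=2\xi_j/(\xi_j+\xi_{j'})$ whenever $\xi_j+\xi_{j'}>0$. This gives
\eqref{eq:standard}.
\end{proof}

\subsection{Modulation spaces and unequal Gaussian parameters}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
The Bargmann transform $f$ of $g$ is entire, determines $g$, and satisfies
$|V_\varphi g(x,-\omega)|=(|f|G_\pi)(x+i\omega)$; see \cite[Section~3.4]{Gr}.
Apply Theorem~\ref{thm:cart} with $\alpha=\pi$ in the standard coordinates
$x_1,\dots,x_n,\omega_1,\dots,\omega_n$. By \eqref{eq:standard},
\[
\Lambda=\bigl(2^{\xi+\eta}\,\Theta(\xi,\eta)\bigr)^{n/2}.
\]
The mixed norm of $G_\pi$, with exponent $p$ in $x$ and $q$ in $\omega$, equals
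$(2/p)^{n/(2p)}(2/q)^{n/(2q)}$. These two formulas give the stated constant.

For $g(t)=e^{-\pi\lambda|t|^2}$ with $\lambda>0$,
\[
|V_\varphi g(x,\omega)|=C\exp\Bigl(-\pi\,\frac{\lambda|x|^2+|\omega|^2}{1+\lambda}\Bigr).
\]
If $\xi,\eta>0$, the choice $\lambda=\xi/\eta$ produces the maximizing matrix. If
only one of $\xi,\eta$ vanishes, let $\lambda$ tend to $0$ or to $\infty$; if
both vanish, the constant is $1$. So the constant is sharp. Translations of
$|V_\varphi g|$ correspond to time-frequency shifts of $g$, and $|f|$ determines
$f$ up to a unimodular constant. This gives the list of extremals.
\end{proof}

\begin{corollary}
Let the basis be standard, let $\alpha<\beta$, and suppose that $p_j\le q_j$ and
$p_j<\infty$ for all $j$. The norm of the inclusion
$\cM_\alpha^{\bp}\to\cM_\beta^{\bq}$ is the maximum of
\[
\prod_jA_j^{1/(2p_j)}\Bigl(1+\frac\alpha\beta(A_j-1)\Bigr)^{-1/(2q_j)}
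\]
over all $A_j>0$ with $A_j+A_{j'}=2$.
\end{corollary}

\begin{proof}
Let $\alpha=1$ and $\theta=\beta-1$. The product is the quotient of the two norms
of $f_A$, where $A=\operatorname{diag}(A_j)$. It tends to zero when some
$A_j\to0$, so it attains its maximum. At a maximum the positive numbers
\[
\lambda_j=\frac1{p_jA_j}-\frac1{q_j(A_j+\theta)}
\]
satisfy $\lambda_j=\lambda_{j'}$. Define $\mathbf r$ and $\mathbf s$ by
\[
\frac1{r_j}=\frac{A_j}{q_j(A_j+\theta)},\qquad
\frac1{s_j}=\frac\theta{q_j(A_j+\theta)}.
\]
H\"older's inequality
$\||f|G_\beta\|_{\bq}\le\||f|G\|_{\mathbf r}\|G^\theta\|_{\mathbf s}$ is an
equality for $f_A$. Since $1/p_j-1/r_j=\lambda_jA_j$, Step~5 above shows that
$f_A$ is also extremal for $\cM_1^{\bp}\to\cM_1^{\mathbf r}$. So it is extremal
for the composition.
\end{proof}

\end{document}
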